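\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\rk}{\operatorname{rk}}

\title{\scshape A short proof of the Hasse principle for\\ intersections of two quadrics containing a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of two theorems of Salberger \cite{Sb2}. They confirm conjectures of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[\S16]{CSS} for varieties which contain a conic. Throughout, $k$ is a number field with algebraic closure $\bar k$, and an intersection of two quadrics is a scheme $F=G=0$ of pure codimension $2$ in $\bbP^n_k$. A conic is a plane curve of degree $2$ over $k$, not necessarily smooth.

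\begin{theorem}\label{A}
Let $n\geq 6$, and let $X\subset\bbP^n_k$ be an intersection of two quadrics which is geometrically integral, is not a cone, and contains a conic. If $X_{\sm}(k_v)\neq\emptyset$ for all places $v$, then $X_{\sm}(k)\neq\emptyset$, and $X_{\sm}$ satisfies weak approximation.
\end{theorem}

\begin{theorem}\label{B}
Let $X\subset\bbP^5_k$ be an intersection of two quadrics which is smooth and contains a conic. If $X(k_v)\neq\emptyset$ for all places $v$, then $X(k)\neq\emptyset$, and $X$ satisfies weak approximation.
\end{theorem}

The earlier treatments known to us pass through the arithmetic of rational surfaces.
\begin{itemize}
\item[(a)] Salberger cuts $X$ down to a quartic surface with trivial Brauer group. He then uses his theorem on conic bundle surfaces \cite{Sb1} (see also \cite{Co}). The singular cases require in addition the work of Coray and Tsfasman \cite{CrTs} and the theory of Ch\^atelet surfaces \cite{CSS}.
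\item[(b)] For smooth $X$ there are accounts by Harari \cite[Prop.~5.2.6]{Ha} and Colliot-Th\'el\`ene \cite[\S2]{CT}, which also reduce to surfaces.
\item[(c)] Closest to the present note is a theorem of Colliot-Th\'el\`ene recorded by Iyer and Parimala \cite[\S4]{IP}. It gives the Hasse principle for smooth conic bundles over the complement of a geometrically integral quartic hypersurface, and they apply it to a family of conics parametrized by $\bbP^3$. Its proof combines restriction to a line, a computation of the Brauer group, and \cite{Co}.
\end{itemize}
The conic has since been removed from the hypotheses of Theorem \ref{A} by Molyakov \cite{Mo} for $n=7$ and by Wei \cite{We} for $n=6$. Both authors use Salberger's results as an input.

Our proof uses no theorem on the arithmetic of surfaces and no Brauer groups. Their place is taken by Theorem \ref{key}, in which a single prime element produces a conic on $X$ with a point of odd degree. The idea behind that step is Salberger's device (\cite{Sb1}, \cite{CSkS}), followed by Hasse's reciprocity argument. When only one closed fibre is degenerate, the two can be carried out from scratch in half a page. In \S3 we apply this in $\bbP^5$, using the classical geometry of the quadratic line complex. In \S4 we treat $n\geq6$. There the assumption $X(k)=\emptyset$ restricts the pencil so strongly that no singular linear sections are needed. The elementary passage from one rational point to weak approximation is recalled in \S5.

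Besides the Hasse--Minkowski theorem and Hilbert reciprocity, we use three classical results.
\begin{itemize}
\item[(A)] (Amer, Brumer, Springer; see \cite[Prop.~2.4]{CT}.) \emph{If two quadratic forms over $k$ have a non-trivial common zero over an extension of odd degree, then they have one over $k$.}

\item[(B)] (Hilbert irreducibility; see \cite{Ek}, \cite[\S3.5]{Se}.) \emph{Let $\Phi\in k[t,b_1,\dots,b_m]$ be absolutely irreducible and of positive degree in $t$, and let $S$ be a finite set of places. The $b\in k^m$ for which $\Phi(t,b)$ is irreducible in $k[t]$ are dense in $\prod_{v\in S}k_v^m$.}

\item[(C)] (Hecke's form of Dirichlet's theorem; \cite{He}, \cite[Ch.~XV, \S5]{La}.) \emph{Let $L/k$ be a finite extension and $S$ a finite set of places of $k$ containing the archimedean ones. For $v\in S$ let $U_v\subset L\otimes_k k_v$ be non-empty, open and stable under $k_v^*$. Then some $\pi\in L$ lies in every $U_v$ and generates a maximal ideal of the ring $\cO_{L,S}$ of $S$-integers of $L$.}
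\end{itemize}
Hecke's theorem is usually stated as the equidistribution of the primes of $\cO_{L,S}$ in the compact group $J_L/L^*\,\mathbb{R}_{>0}\prod_{\nu\nmid S}\cO_\nu^*$. Here $J_L$ is the id\`ele group, and $\mathbb{R}_{>0}$ is embedded diagonally at infinity. To read off (C), take a prime whose inverse class lies in the image of the invertible elements of $\prod_{v\in S}U_v$, which is a non-empty open set.

The following standard facts will be used without comment. By the implicit function theorem, a smooth morphism is open on $k_v$-points, and if $Y$ is smooth and geometrically integral, then the $k_v$-points of any non-empty Zariski open subset are dense in $Y(k_v)$. A projective complete intersection of positive dimension which is smooth outside a subset of codimension $2$ is connected and normal, hence integral. An integral complete intersection of quadrics lies in no hyperplane, since the quadrics generate its homogeneous ideal.

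Finally, if $X$ contains a conic with plane $\Pi$, then $F|_\Pi$ and $G|_\Pi$ are multiples of the equation of that conic. In \S3 and \S4 we therefore choose the basis $F,G$ of the pencil so that $G|_\Pi=0$.

\section{Intersections of two quadrics with a family of conics}

\begin{theorem}\label{key}
Let $X\subset\bbP^n_k$ be given by $F=G=0$, and let $w\mapsto\Pi_w$ be a $k$-morphism from $\bbA^m$ to the variety of planes in the quadric $G=0$. Put $C_w=X\cap\Pi_w$, and let $D\subset\bbA^m$ be the closed set where $F|_{\Pi_w}$ is degenerate. Assume that
\begin{itemize}
\item[(i)] $D$ is a geometrically irreducible hypersurface;
\item[(ii)] for every place $v$ there is a $w\in k_v^m$ outside $D$ with $C_w(k_v)\neq\emptyset$.
\end{itemize}
Then $X(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $X(k)=\emptyset$. By (A), $X$ has no point of odd degree. A degenerate form is isotropic, so
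\begin{equation}\tag{$*$}\label{odd}
\text{$F$ is non-degenerate on any plane in $G=0$ defined over an extension of odd degree.}
\end{equation}

We first restrict to a line, as in \cite[\S4]{IP}. By \eqref{odd} the conic $C_0$ is smooth, so it has $k_v$-points for all $v$ outside a finite set $S_0$. Let $\Delta$ be a reduced equation of $D$. The polynomial $\Delta(tb_1,\dots,tb_m)$ is irreducible in $\bar k[t^{\pm1},b]$, and it is not divisible by $t$ because $\Delta(0)\neq0$. It is therefore absolutely irreducible. Since the points $w$ in (ii) form an open subset of $k_v^m$, (B) gives a $b\in k^m$ such that $\Delta(tb)$ is irreducible in $k[t]$ and $w=b$ satisfies (ii) for all $v\in S_0$.

Write $C_t$ for $C_{tb}$. For every place $v$ the open set
\[
\Omega_v=\{t\in k_v:\ C_t\text{ is a smooth conic and }C_t(k_v)\neq\emptyset\}
\]
is non-empty, as it contains $0$ or $1$. Let $P(t)$ be the monic scalar multiple of $\Delta(tb)$, let $d$ be its degree, and let $L=k(\theta)$ with $P(\theta)=0$. The morphism $t\mapsto\Pi_{tb}$ extends to $\bbP^1$. By \eqref{odd}, $d$ is even and $C_\infty$ is smooth.

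Choose a finite set $S$ of places, containing the archimedean ones, so large that $P\in\cO_S[t]$, that $\cO_{L,S}=\cO_S[\theta]$, and that the $C_t$ extend to a family of smooth conics over the complement of $\operatorname{Spec}\cO_S[t]/(P)$ in $\bbP^1_{\cO_S}$. For $v\in S$, the map $f\mapsto f(\theta)$ identifies the polynomials of degree less than $d$ over $k_v$ with $L\otimes_k k_v$. Those of degree $d-1$ with $d-1$ distinct roots in $\Omega_v$ form a non-empty open set, stable under $k_v^*$. Hence (C) gives an $f\in\cO_S[t]$ of degree $d-1$ such that
\begin{itemize}
\item[(1)] for each $v\in S$, $f$ splits over $k_v$ with all its roots in $\Omega_v$;
\item[(2)] $\cO_S[t]/(P,f)=\cO_{L,S}/(f(\theta))$ is a field.
\end{itemize}
As $d-1$ is odd, $f$ has a root $\tau$ for which $K=k(\tau)$ has odd degree over $k$. Then $P(\tau)\neq0$, so $C_\tau$ is a smooth conic over $K$.

\begin{claim}
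There is at most one place $\nu$ of $K$ with $C_\tau(K_\nu)=\emptyset$.
\end{claim}

Let $\nu$ be such a place. By (1) it does not lie above $S$. A conic with good reduction has a local point, so the reduction of $\tau\in\bbP^1(K)$ at $\nu$ is a root of $P$. In other words, $\nu(\tau)\geq0$ and $\nu(P(\tau))>0$. The valuation ring of $\nu$ thus contains $B=\cO_S[\tau]$, and $\mathfrak m=P(\tau)B$ is a proper ideal of $B$. By (2) this ideal is maximal, so it is the centre of $\nu$. Now $B_{\mathfrak m}$ is a noetherian local domain whose maximal ideal is non-zero and principal. It is therefore a discrete valuation ring with fraction field $K$, and must equal the valuation ring of $\nu$. Since $\mathfrak m$ does not depend on $\nu$, the claim follows.

By Hilbert reciprocity the number of such places is even, so there are none. Thus $C_\tau(K)\neq\emptyset$ by Hasse--Minkowski, and $X$ has a point of odd degree. This is a contradiction.
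\end{proof}

\section{Intersections of two quadrics in $\bbP^5$}

\begin{theorem}\label{five}
Under the hypotheses of Theorem \ref{B}, $X(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
Smoothness means that $\det(\lambda F+\mu G)$ has six distinct zeroes in $\bbP^1(\bar k)$ \cite[Prop.~2.1]{Re}. Hence $\rk G\geq5$, and after adding a multiple of $G$ to $F$ we may assume that $\rk F=6$.

Give $\Lambda=\bigwedge^2k^4$ the symmetric pairing $\xi\cdot\eta=\xi\wedge\eta\in\bigwedge^4k^4=k$, for which it is a sum of three hyperbolic planes. The non-zero $\xi$ with $\xi\cdot\xi=0$ are the Pl\"ucker vectors of the lines in $\bbP^3$, and two lines $\xi,\eta$ meet if and only if $\xi\cdot\eta=0$. The lines through $w\in\bbP^3$ correspond to the three-dimensional space $\Lambda_w=w\wedge k^4$, which is its own orthogonal.

Since $G$ vanishes on a plane, $G=l_1m_1+l_2m_2+l_3m_3$ with linear forms $l_i,m_i$ over $k$. So there is a linear map $A\colon k^6\to\Lambda$ with $G(x)=Ax\cdot Ax$. The space $W_w=A^{-1}(\Lambda_w)$ has dimension at least $3$, and $G$ vanishes on it. As $\rk G\geq5$, its dimension is exactly $3$. We obtain a family of planes $\Pi_w=\bbP(W_w)$ in $G=0$, parametrized by $\bbP^3$. Let $D\subset\bbP^3$ be the set where $F|_{\Pi_w}$ is degenerate.

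\begin{claim}\label{kummer}
$D$ is a geometrically irreducible surface.
\end{claim}

This is Kummer's surface, and we use its classical description by singular lines \cite[Ch.~6]{GH}. We work over $\bar k$ and write $F$ also for the associated bilinear form. Define $A^*$ by $F(x,A^*\xi)=Ax\cdot\xi$, and put $T=AA^*$. Then $W_w$ is the $F$-orthogonal of $A^*\Lambda_w$. It follows that $A^*$ is injective on $\Lambda_w$, and that the radical of $F|_{W_w}$ is $W_w\cap A^*\Lambda_w$. Therefore
\[
w\in D\iff\text{there is a $\xi\neq0$ with $\xi\in\Lambda_w$ and $T\xi\in\Lambda_w$.}
\]
The operator $T$ is self-adjoint and has the same characteristic polynomial as $A^*A=F^{-1}G$. So it has an orthonormal basis of eigenvectors, with distinct eigenvalues $a_1,\dots,a_6$. Any $\xi$ as above satisfies $\xi\cdot\xi=\xi\cdot T\xi=T\xi\cdot T\xi=0$, that is, it lies on
\[
\Sigma:\qquad\sum\xi_i^2=\sum a_i\xi_i^2=\sum a_i^2\xi_i^2=0.
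\]
By Vandermonde's determinant, a point of $\Sigma$ has at least four non-zero coordinates, and so $\xi,T\xi,T^2\xi$ are linearly independent. Up to a factor $2$ these are the rows of the Jacobian matrix. Thus $\Sigma\subset\bbP^5$ is a smooth complete intersection surface, and is irreducible.

For every $\xi\in\Sigma$, the vectors $\xi$ and $T\xi$ represent two distinct lines which meet. Their common point defines a morphism $\Sigma\to\bbP^3$, whose image is $D$ by the criterion above. So $D$ is non-empty, irreducible and different from $\bbP^3$. It is locally the zero set of a determinant, hence a surface. This proves the claim.

For $x\in X$ we have $Ax\neq0$, since otherwise $x$ would lie in the radical of $G$ and be singular on $X$. Moreover $x\in\Pi_w$ if and only if $w$ lies on the line $Ax$. The variety
\[
\{(x,w)\in X\times\bbP^3:\ x\in\Pi_w\}
\]
is therefore the projective bundle of a rank two vector bundle on $X$. Its $k_v$-points are thus Zariski dense for every $v$, and it maps onto $\bbP^3$. Now restrict the family $\Pi_w$ to the complement $\bbA^3$ of a $k$-plane other than $D$. Condition (ii) of Theorem \ref{key} follows from this density, and condition (i) from Claim \ref{kummer}. Hence $X(k)\neq\emptyset$.
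\end{proof}

\section{Intersections of two quadrics in $\bbP^n$, $n\geq6$}

\begin{theorem}\label{six}
Under the hypotheses of Theorem \ref{A}, $X(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $X(k)=\emptyset$. By a \emph{member} we mean a non-zero form in the pencil over $\bar k$, taken up to a scalar. Let $R_Q$ be the radical of the member $Q$.

\begin{claim}\label{rad}
Every member $Q'\neq Q$ is non-degenerate on $R_Q$, and the sum of all the $R_Q$ is direct.
\end{claim}

Two different members span the pencil, so their radicals are orthogonal for both $F$ and $G$. The restrictions to $R_Q$ of the members $Q'\neq Q$ agree up to non-zero scalars. Let $N_Q\subset R_Q$ be their common radical. Then $F$ and $G$ vanish on $\sum_QN_Q$. This space is Galois stable, hence defined over $k$, hence zero because $X(k)=\emptyset$. This gives the first assertion. If $\sum x_Q=0$ with $x_Q\in R_Q$, then $x_Q\in N_Q=0$ by orthogonality, which gives the second.

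In particular, if $Q\neq Q'$ are defined over $k$, we may choose coordinates $u$ on $R_Q$ and $z$ on its $Q'$-orthogonal complement. The equations $Q=Q'=0$ of $X$ become
\begin{equation}\tag{4.3}\label{split}
Q(z)=0,\qquad\varphi(u)+\psi(z)=0,
\end{equation}
with $Q(z)$ and $\varphi(u)$ non-degenerate. We shall find a $k$-point on $X$ in each of four cases. The first is the argument of \cite[3.14]{CSS}, and the second is a variant of the Weil restriction argument in \cite{Sb2}.

\medskip\noindent
\emph{Case 1: some member $Q$ defined over $k$ has $\dim R_Q\geq3$.}
Use \eqref{split}. Since $X_{\bar k}$ is integral and lies in no hyperplane, $\rk Q\geq3$, and for each $v$ there is a point $(u_v,z_v)\in X(k_v)$ with $u_v\neq0$ and $z_v\neq0$. By Hasse--Minkowski the smooth quadric $Q(z)=0$ is $k$-rational, so it satisfies weak approximation. The form $\varphi$ has rank at least $3$, so the set $S$ of places where it is anisotropic is finite. For $v\in S$ we have $\psi(z_v)=-\varphi(u_v)\neq0$. Choose a $k$-point $z$ on the quadric with $\psi(z)\in\psi(z_v)k_v^{*2}$ for all $v\in S$. Then $\varphi(u)=-\psi(z)$ is soluble over every $k_v$, hence over $k$.

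\medskip\noindent
\emph{Case 2: some member $Q$ not defined over $k$ has rank at most $4$.}
The radical of each conjugate of $Q$ has dimension at least $n-3$, and $3(n-3)>n+1$. By Claim \ref{rad} there are only two conjugates, so $Q=F+tG$ with $K=k(t)$ quadratic over $k$. The form induced by $Q$ on $E=K^{n+1}/R_Q$ is isotropic over every completion of $K$, because $X$ has local points outside $\bbP(R_Q)$. It therefore vanishes on a one-dimensional $K$-subspace $E_0\subset E$.

The $k$-linear map $k^{n+1}\to E$ is injective, since $R_Q$ meets its conjugate trivially. As $n+1\geq7$, $\dim_kE_0=2$ and $\dim_kE\leq8$, some non-zero $x\in k^{n+1}$ maps into $E_0$. Then $F(x)+tG(x)=0$, whence $F(x)=G(x)=0$.

\medskip
If neither case occurs, then $\dim R_G\leq2$ and every member has rank at least $5$, that is, $\dim R_Q\leq n-4$. By the Jacobian criterion, $X_{\sing}$ is the union of the sets $X\cap\bbP(R_Q)$. By Claim \ref{rad}, only finitely many $R_Q$ are non-zero, and for these $\bbP(R_Q)\not\subset X$. Hence
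\begin{equation}\tag{4.4}\label{sing}
\dim X_{\sing}\leq n-6.
\end{equation}

\noindent
\emph{Case 3: \eqref{sing} holds and $\dim R_G=2$.}
Use \eqref{split} with $Q=G$ and $Q'=F$. The smooth quadric $Z\subset\bbP^{n-2}$ given by $G(z)=0$ has a $k$-point, since the plane $\Pi$ is not contained in the line $\bbP(R_G)$. Each $z\in Z$ spans with this line a plane $\Pi_z$ in $G=0$, on which $F$ is the form $\varphi(u)+\psi(z)s^2$. The degeneracy locus is thus $D=\{G(z)=\psi(z)=0\}$. If the Jacobian matrix of these two equations has rank less than $2$ at $z\in D$, then $(0,z)\in X_{\sing}$. By \eqref{sing}, $D$ is therefore a complete intersection of dimension $n-4$, smooth outside a subset of codimension $2$. So $D$ is geometrically integral and lies in no hyperplane.

Let $h(z)=0$ be the tangent hyperplane to $Z$ at a $k$-point. Stereographic projection identifies its complement in $Z$ with $\bbA^{n-3}$, and the family $\Pi_z$ over this affine space satisfies condition (i) of Theorem \ref{key}. Over $\bar k$ the form $h(z)\varphi(u)$ is a product of linear forms, so for each $v$ it is non-zero at some point of $X(k_v)$. At that point $\psi(z)\neq0$, which gives (ii). Hence $X(k)\neq\emptyset$.

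\medskip\noindent
\emph{Case 4: \eqref{sing} holds and $\dim R_G\leq1$.}
The conic $C=X\cap\Pi$ is smooth, as it has no $k$-point. Let $\cM$ be the Grassmannian of five-dimensional linear spaces $M$ with $\Pi\subset M\subset\bbP^n$. We check that $X\cap M$ is a smooth threefold for all $M$ in a dense open subset $\cM_0$.

A general $M$ is cut out by $n-5$ general hyperplanes through $\Pi$. It misses $X_{\sing}\setminus\Pi$ by \eqref{sing}, and it meets $X_{\sm}\setminus\Pi$ transversally by Bertini's theorem. At a geometric point $x\in C$, the linear form $G(x,\cdot)$ vanishes on $\Pi$, while $F(x,\cdot)$ does not. So $x$ can be singular on $X\cap M$ only if $G(x,\cdot)$ vanishes on $M$. Now $M$ is spanned by $\Pi$ and three general vectors $y_1,y_2,y_3$. The space of all linear forms $G(\cdot,y)|_\Pi$ has dimension at most $3$, so it is spanned by the $G(\cdot,y_i)|_\Pi$. Such an $x$ therefore lies in $\bbP(R_G)$. But $\bbP(R_G)$ is empty or a single $k$-point, so it does not meet $X$. This proves the smoothness.

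The pairs $(x,M)$ with $x\in(X_{\sm}\setminus\Pi)\cap M$ form a Grassmann bundle over $X_{\sm}\setminus\Pi$. It dominates $\cM$, and its $k_v$-points are Zariski dense. For each $v$, the open set of $M\in\cM_0(k_v)$ with $(X\cap M)(k_v)\neq\emptyset$ is therefore non-empty. By weak approximation on $\cM$, some $M\in\cM_0(k)$ lies in this set for each of the finitely many $v$ with $C(k_v)=\emptyset$. Then $X\cap M$ contains $C$ and has points over every $k_v$. It has a $k$-point by Theorem \ref{five}.
\end{proof}

\section{Intersections of two quadrics with a rational point}

Theorems \ref{A} and \ref{B} now follow from the next statement, in which the conic plays no role. It is contained in \cite[2.1, 3.11]{CSS}, and we recall the proof for completeness.

\begin{theorem}
Let $X$ satisfy the hypotheses of Theorem \ref{A} or Theorem \ref{B}, and assume that $X(k)\neq\emptyset$. Then $X_{\sm}(k)$ is non-empty and dense in $\prod_{v\in S}X_{\sm}(k_v)$ for every finite set $S$ of places.
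\end{theorem}

\begin{proof}
Both the existence of smooth local points and the conclusion are birational invariants. Below, $f$ and $g$ denote quadratic forms in $x_1,\dots,x_n$.

Suppose first that $X$ has a singular $k$-point, and move it to $(1:0:\dots:0)$. As $X$ is not a cone, its equations can be written $x_0x_1+f=g=0$. So $X$ is birational to the geometrically integral quadric $g=0$ in $\bbP^{n-1}$. This quadric has smooth local points, so it is $k$-rational by Hasse--Minkowski, and we are done.

Suppose now that all $k$-points of $X$ are smooth. Then the general member of the pencil is non-degenerate. Otherwise we could choose non-zero vectors of $k^{n+1}$ in the radicals of $n+2$ different members. They would be pairwise orthogonal for $F$ and $G$, and none would lie on $X$. They would thus be linearly independent, which is impossible.

Placing a $k$-point at $(1:0:\dots:0)$, we may write $F=x_0x_1+f$ and $G=x_0x_2+g$. Eliminate $x_0$ and put $x_2=tx_1$. This shows that $X$ is birational to the family of quadrics
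\[
q_t(x_1,x_3,\dots,x_n):=(tf-g)(x_1,tx_1,x_3,\dots,x_n)=0.
\]
The form $tF-G$ is the orthogonal sum of $q_t$ and a hyperbolic plane. So $q_t$ is non-degenerate for $t$ in a dense open set $U\subset\bbA^1$. Let $Y\to U$ be the resulting smooth family.

There is a finite set $S_0$ such that $q_t$ is isotropic over $k_v$ for all $t\in U(k)$ and all $v\notin S_0$. For $n\geq6$ this holds because $q_t$ has at least five variables. For $n=5$, let $v$ be a finite place of odd residue characteristic at which the equations $F=G=0$ have smooth reduction. A suitable multiple of $tF-G$ then reduces to a form of rank at least $5$. It therefore splits off two hyperbolic planes over $k_v$, and $q_t$ is isotropic.

Given points of $Y(k_v)$ for $v\in S\cup S_0$, approximate their images in $U(k_v)$ by some $t\in U(k)$. The quadric $q_t=0$ has $k_v$-points close to the given ones, and it has points at all other places. The Hasse--Minkowski theorem and weak approximation on this quadric finish the proof.
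\end{proof}

\begin{remark}
Theorem \ref{key} was used twice. In \S3 it replaces the Hasse principle for quartic del Pezzo surfaces with a conic bundle and trivial Brauer group. In Case 3 of \S4, where $X$ has two conjugate singular points, it replaces the results of \cite{CSS} derived from Ch\^atelet surfaces. Neither use requires any knowledge of the degree or the multiplicity of the discriminant, or of the components of the degenerate conics.
\end{remark}

\end{document}
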